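\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ob}{\overline{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\rw}{\rightharpoonup}
\newcommand{\bs}{\setminus}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Singular Adimurthi-Druet Inequalities\\ near and beyond the First Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Adimurthi-Druet functionals with an $L^q$ norm and a singular weight on a closed surface, and we determine all values of the two parameters for which they are bounded. In contrast with the smooth case, the critical inequality can hold at the first eigenvalue, and can have extremals up to and including it. When it fails there, we compute the supremum exactly for nearby parameters and show that it is not attained. We also show that attainment and non-attainment can alternate any number of times.
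\end{abstract}

\section{Introduction}

On a bounded domain $\Omega\subset\R^2$, Moser's inequality \cite{Mos} bounds $\int_\Omega e^{4\pi u^2}dx$ on the unit ball of $H^1_0(\Omega)$. Extremal functions exist by the work of Carleson and Chang \cite{CC} and Flucher \cite{Flu}. Adimurthi and Druet \cite{AD} discovered that
\begin{equation}\label{AD}
\sup_{u\in H^1_0(\Omega),\ \|\nabla u\|_2\le1}\int_\Omega e^{4\pi u^2(1+\lambda\|u\|_2^2)}dx<+\infty
\end{equation}
exactly when $\lambda$ lies below the first Dirichlet eigenvalue. Versions on surfaces and with $L^q$ norms are in \cite{Y07,LY}, and the stronger form with constraint $\|\nabla u\|_2^2-\lambda\|u\|_2^2\le1$ is studied in \cite{Tin,Y15}. The supremum in \eqref{AD} is attained for small $\lambda$ \cite{LY}. Mancini and Thizy \cite{MT} proved that it is not attained for $\lambda$ close to the eigenvalue. Their method was carried over to closed surfaces by Yang \cite{Y20} and to $L^q$ norms on planar domains by Wang \cite{Wang}. These non-existence results concern the unweighted functional and rest on high-order expansions of blowing-up solutions.

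In this paper we deal with singular weights. Let $(\Sigma,g)$ be a smooth, closed, connected surface with distance $d$, and fix $q>1$. We write $\|\cdot\|_r$ for the norm of $L^r(\Sigma,g)$ and set
$$
X:=\Big\{u\in H^1(\Sigma):\int_\Sigma u\,dv_g=0\Big\},\qquad \HH:=\{u\in X:\|\nabla u\|_2\le1\},\qquad \Lambda:=\inf_{u\in X\bs\{0\}}\frac{\|\nabla u\|_2^2}{\|u\|_q^2}.
$$
A \emph{weight} is a positive function $h\in C^1(\Sigma\bs\{p_1,\dots,p_m\})$, $m\ge0$, such that $h/d(\cdot,p_i)^{2\alpha_i}$ extends to a positive $C^1$ function near $p_i$, for some $\alpha_i>-1$. Put $\alpha(p_i)=\alpha_i$ and $\alpha(p)=0$ elsewhere, and
$$
\oa:=\min_\Sigma\alpha,\quad a:=1+\oa,\quad \ob:=4\pi a,\quad P:=\{p:\alpha(p)=\oa\},\quad K(p):=\lim_{x\to p}\frac{h(x)}{d(x,p)^{2\alpha(p)}}.
$$
The inequality of Troyanov and Chen \cite{Tro,Chen}, which for $h\equiv1$ is Fontana's \cite{Fon}, states that
\begin{equation}\label{Troy}
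\sup_{u\in\HH}\int_\Sigma he^{\ob u^2}dv_g<+\infty .
\end{equation}
For $\beta>0$ and $\lambda\ge0$ we study
$$
E_h^{\beta,\lambda}(u):=\int_\Sigma he^{\beta u^2(1+\lambda\|u\|_q^2)}dv_g,\qquad S_h(\beta,\lambda):=\sup_{\HH}E_h^{\beta,\lambda}.
$$
Iula and Mancini \cite[Theorem 1.2]{IM} proved the following. If $\beta\le\ob$ and $\lambda<\Lambda$, then $S_h(\beta,\lambda)$ is finite, and it is attained when $\beta<\ob$ or $\lambda$ is small enough. It is infinite if $\beta>\ob$, or if $\beta=\ob$ and $\lambda>\Lambda$. They left open the endpoint $(\ob,\Lambda)$, noting that the supremum is infinite there if a minimizer for $\Lambda$ does not vanish on all of $P$ \cite[Remark 5.1]{IM}. Their theorem does not cover the region $\beta<\ob$, $\lambda\ge\Lambda$, nor attainment at $\beta=\ob$ when $\lambda$ is not small.

To state our results, let $G_p$ be the zero-mean Green function of $-\Delta_g$ with pole $p$, and let $A_p^0:=\lim_{x\to p}\big(G_p(x)+\frac1{2\pi}\log d(x,p)\big)$. For $0\le\lambda\le\Lambda$ define
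\begin{gather}
I_p^\lambda(w):=\lambda\|G_p+w\|_q^2-\|\nabla w\|_2^2,\qquad B_p^\lambda:=\sup_{w\in X}I_p^\lambda(w)\in[0,+\infty],\label{defB}\\
M_h(\lambda):=\frac{\pi e}{a}\,\sup_{p\in P}K(p)\,e^{\ob(A_p^0+B_p^\lambda)}.\label{defM}
\end{gather}
For $\lambda<\Lambda$ the number $M_h(\lambda)$ is finite. With $|\Sigma|_h:=\int_\Sigma h\,dv_g$, the sum $|\Sigma|_h+M_h(\lambda)$ is a variational form of the concentration level of \cite[Proposition 4.1]{IM}. We also set
$$
\MM:=\{\ph\in X:\|\ph\|_q=1,\ \|\nabla\ph\|_2^2=\Lambda\},\qquad \Phi(p):=\max_{\ph\in\MM}\ph(p)^2 .
$$
Our first theorem decides finiteness for all parameters.

\begin{teo}\label{T1}
Let $\beta_c(\lambda):=\ob$ for $\lambda\le\Lambda$, and $\beta_c(\lambda):=\dfrac{4\lambda\Lambda}{(\lambda+\Lambda)^2}\,\ob$ for $\lambda\ge\Lambda$.
\begin{enumerate}
\item[(i)] If $\beta<\beta_c(\lambda)$, then $S_h(\beta,\lambda)$ is finite and attained. If $\beta>\beta_c(\lambda)$, it is infinite.
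\item[(ii)] $S_h(\beta_c(\lambda),\lambda)$ is finite for $\lambda<\Lambda$. For $\lambda\ge\Lambda$ it is finite if and only if $M_h(\Lambda)<+\infty$.
\item[(iii)] If $M_h(\Lambda)<+\infty$, then $\oa<0$ and $\Phi=0$ on $P$. For $q=2$ the converse holds.
\end{enumerate}
\end{teo}

Thus, for $q=2$, the inequality holds at the first eigenvalue precisely when all first eigenfunctions vanish at the most singular points. This happens, for instance, if the eigenvalue is simple and there is a single singularity, of negative order, lying on the nodal set. Next we turn to extremals for $\beta=\ob$.

\begin{teo}\label{T2}
There is $M_*=M_*(\Sigma,g,h,q)$ such that, if $\lambda\in[0,\Lambda]$ and $M_*\le M_h(\lambda)<+\infty$, then
\begin{equation}\label{exact}
S_h(\ob,\lambda)=|\Sigma|_h+M_h(\lambda)
\end{equation}
and the supremum is not attained. If $S_h(\ob,\Lambda)=+\infty$, this applies to all $\lambda<\Lambda$ close to $\Lambda$. In every case
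\begin{equation}\label{rate}
\lim_{\lambda\nearrow\Lambda}(\Lambda-\lambda)\log S_h(\ob,\lambda)=\ob\,\sup_P\Phi .
\end{equation}
\end{teo}

For $h\equiv1$ and $q=2$ the non-attainment is the theorem of \cite{Y20}. In the other direction, the smallness assumption of \cite{IM} can be replaced by an explicit condition.

\begin{teo}\label{T3}
Let $\lambda\in(0,\Lambda]$ with $M_h(\lambda)<+\infty$, and let $p\in P$ realize the supremum in \eqref{defM}. Let $w$ be a maximizer of $I_p^\lambda$ (one exists if $\lambda<\Lambda$ or $q=2$), and put $G:=G_p+w$. Then $S_h(\ob,\lambda)$ is attained if
\begin{equation}\label{crit}
\big(\ob\lambda\|G\|_q^2\big)^2<1+\frac{\ob^2}{M_h(\lambda)}\int_\Sigma hG^2dv_g .
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] It is attained if $\lambda<\Lambda$ and $\ob\lambda\max_{x\in\Sigma}\|G_x\|_q^2\le(1-\lambda/\Lambda)^2$.
\item[(ii)] Let $q=2$ and let $\ph_k$ be an $L^2$-orthonormal basis of eigenfunctions in $X$, with eigenvalues $\nu_k$. If $\Phi=0$ on $P$ and
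$$
\ob\Lambda\sum_{\nu_k>\Lambda}\frac{\ph_k(p)^2}{(\nu_k-\Lambda)^2}\le1\qquad\forall\,p\in P,
$$
then $S_h(\ob,\lambda)$ is attained for every $\lambda\in[0,\Lambda]$.
\end{enumerate}
\end{teo}

The range in (i) depends on $h$ only through $\oa$, and it exhausts $[0,\Lambda)$ as $\oa\to-1$. The series in (ii) converges, so the inequality in (ii) holds when $\oa$ is close to $-1$. Hence the non-existence phenomenon of \cite{MT,Y20} can disappear altogether on a singular surface.

For additive perturbations of the Moser-Trudinger functional, Chen, Jiang, Lu and Zhu \cite{CJLZ} found a single threshold between attainment and non-attainment. Here there is in general no such threshold.

\begin{teo}\label{T4}
Assume that $\Phi$ is not constant, as is the case if $q=2$ and $\Lambda$ is simple. For every $N\ge1$ and $\alpha_0\in(-1,0)$ there are a weight $h$ with $\oa=\alpha_0$ and numbers $0<\lambda_1<\dots<\lambda_{2N}<\Lambda$ such that $S_h(\ob,\lambda_j)$ is attained for even $j$ and is not attained for odd $j$.
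\end{teo}

We do not decide whether the converse in Theorem \ref{T1}(iii) holds for $q\ne2$, nor whether $S_h(\beta_c(\lambda),\lambda)$ is attained when it is finite and $\lambda>\Lambda$.

The proofs use no expansion of blowing-up solutions. We subtract from $u$ a H\"older continuous function which carries the $L^q$ term, and this reduces the problem to the unperturbed inequality with a modified weight. The reduction leaves a gain of order $\|u\|_q^2\log M_h(\lambda)$ in the exponent, while all errors are $O(\|u\|_q^2)$. From \cite{IM} we take the use of Onofri's inequality in the Carleson-Chang estimate and the approximation by subcritical maximizers. That the quartic term $\lambda^2\|u\|_q^4$ obstructs attainment was found in \cite{MT}. The summand $1$ in \eqref{crit} corresponds to the correction of the bubble energy computed in \cite{MM,Thi}.

Section \ref{s2} contains a quantitative Carleson-Chang estimate. In Section \ref{s3} we introduce the splitting and prove the finiteness statements. Section \ref{s4} is devoted to concentrating maximizers. In Section \ref{s5} we construct test functions and complete the proofs of Theorems \ref{T1} and \ref{T3}. Theorems \ref{T2} and \ref{T4} are proved in Section \ref{s6}.

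\section{A Quantitative Carleson-Chang Estimate}\label{s2}

Let $D_\rho\subset\R^2$ be the disk of radius $\rho$ centered at $0$. Onofri's inequality for the disk (see \cite[Proposition 1.1]{IM}) reads $\log(\frac1\pi\int_{D_1}e^udz)\le1+\frac1{16\pi}\int_{D_1}|\nabla u|^2dz$ for $u\in H_0^1(D_1)$. Taking $u=2c\,y(-2\log|z|)$ we get
\begin{equation}\label{Ono}
\int_0^\infty e^{2cy-c^2-t}dt\le e\qquad\text{if } c\in\R,\quad y(0)=0,\quad \int_0^\infty y'^2dt\le1 .
\end{equation}
The localization in the next proof is of the kind used by Moser \cite{Mos} and Adams \cite{Ada}.

\begin{lemma}\label{1D}
There is an absolute constant $C$ such that, if $y$ is Lipschitz on $[0,\infty)$ with $y(0)=0$, $0\le y'\le\eps$ and $\int_0^\infty y'^2dt\le1$, then
$$\int_0^\infty(e^{y^2}-1)e^{-t}dt\le e+C\eps^2.$$
\end{lemma}
\begin{proof}
Let $k(t):=t-y(t)^2\ge0$ and $\mathcal T:=\{t>0:k(t)\le t/4\}$. Outside $\mathcal T$ we have $e^{y^2}-1\le y^2e^{y^2}\le\eps^2t^2e^{3t/4}$, so this part of the integral is at most $128\eps^2$. We may assume $\mathcal T\neq\emptyset$.

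Let $t\in\mathcal T$ and $L>0$. Since $\int_t^\infty y'^2\le1-y(t)^2/t=k(t)/t$, we have $y(t+L)\le\sqrt t+\sqrt{Lk(t)/t}$. Hence
$$
t+L-k(t+L)\le t+2\sqrt{Lk(t)}+\frac L4\le t+2k(t)+\frac{3L}4 .
$$
It follows that $|t-T|\le8(k(t)+k(T))$ for all $t,T\in\mathcal T$. Fix $T\in\mathcal T$ with $k(T)\le\inf_{\mathcal T}k+1$. Then $|t-T|\le16k(t)+8$ on $\mathcal T$, and so $\int_{\mathcal T}(t-T)^2e^{-k}dt\le C$. With $c:=y(T)$,
$$
e^{y^2-t}-e^{2cy-c^2-t}=e^{-k}\big(1-e^{-(y-c)^2}\big)\le\eps^2(t-T)^2e^{-k}.
$$
We integrate over $\mathcal T$ and use \eqref{Ono}.
\end{proof}

\begin{prop}\label{qCC}
Let $v\in H^1_0(D_\rho)$ satisfy $\int_{D_\rho}|\nabla v|^2dz\le1$ and $\Delta v\in L^1(D_\rho)$. Then, with $C=C(a)$,
$$
\int_{D_\rho}|z|^{2\oa}\big(e^{\ob v^2}-1\big)dz\le\frac{\pi\rho^{2a}}a\Big(e+C\|\Delta v\|_{L^1(D_\rho)}^2\Big).
$$
\end{prop}
\begin{proof}
By scaling we take $\rho=1$. Let $\eps:=\|\Delta v\|_{L^1}$, let $v^*$ be the symmetric decreasing rearrangement of $|v|$, and put $y(t):=\ob^{1/2}v^*(e^{-t/2a})$. Then $\int_0^\infty y'^2dt=\int|\nabla v^*|^2dz\le1$. Since $\oa\le0$, the Hardy-Littlewood inequality bounds the left-hand side by $\frac\pi a\int_0^\infty(e^{y^2}-1)e^{-t}dt$.

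To bound $y'$ we argue as in \cite{Tal}. For $0\le k<l$ let $\xi:=\min\{(|v|-k)^+,l-k\}$. Testing $-\Delta v$ with $\xi\operatorname{sign}v$ gives $\int|\nabla\xi|^2\le(l-k)\eps$. By the P\'olya-Szeg\H o inequality the same holds for $\xi^*=\min\{(v^*-k)^+,l-k\}$. Therefore, for $t_1<t_2$,
$$
\frac{(y(t_2)-y(t_1))^2}{t_2-t_1}\le\int_{t_1}^{t_2}y'^2dt\le\ob^{-1/2}\eps\,(y(t_2)-y(t_1)).
$$
So $0\le y'\le\ob^{-1/2}\eps$, and Lemma \ref{1D} applies.
\end{proof}

\section{Preliminaries and Finiteness of the Supremum}\label{s3}

From now on, integrals over subsets of $\Sigma$ are taken with respect to $dv_g$ unless otherwise indicated. We put
$$Q_\lambda(u):=\|\nabla u\|_2^2-\lambda\|u\|_q^2,\qquad J(u):=\|u\|_q^{2-q}|u|^{q-2}u,\qquad J(0):=0.$$
Then $\|J(u)\|_{q'}=\|u\|_q$ with $q'=q/(q-1)$, and
\begin{equation}\label{conv}
\|f\|_q^2\ge2\int_\Sigma J(u)f-\|u\|_q^2\qquad\forall\,u,f\in L^q(\Sigma).
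\end{equation}
Fix $\theta\in(0,1)$ such that $W^{2,q'}(\Sigma)\subset C^{0,\theta}(\Sigma)$. Every $\ph\in\MM$ solves $-\Delta_g\ph=\Lambda J(\ph)-\text{const}$. Hence $\MM$ is compact in $C^0(\Sigma)$, $\Phi$ is continuous, and $\ph(p)=\Lambda\int J(\ph)G_p$.

Translating and dilating the charts of a finite isothermal atlas, we find $\rho>0$ and, for every $y\in\Sigma$, a coordinate $z\in D_{2\rho}$ centered at $y$ in which $g=e^{\phi}|dz|^2$ and $\phi(0)=0$. The derivatives of $\phi$ are bounded uniformly in $y$. We take $\rho$ so small that $A_y^0-\frac1{2\pi}\log\rho\ge1$ for all $y$.

Recall that $h\in L^r(\Sigma)$ for some $r>1$, and that $e^{u^2}\in L^r(\Sigma)$ for all $r<\infty$ if $u\in H^1(\Sigma)$. If $\oa<0$, the set $P$ is finite and $h_0:=h\,d(\cdot,P)^{-2\oa}$ is comparable to a weight with singularities only outside $P$. So \eqref{Troy} gives
\begin{equation}\label{h0}
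\sup_{u\in\HH}\int_\Sigma h_0e^{\beta_0u^2}<+\infty\qquad\text{for some }\beta_0>\ob .
\end{equation}
We will use Lions' lemma \cite{Lio} in the following form. It follows from \cite[Lemma 3.2]{IM} if $u\ne0$, from \eqref{Troy} if $u=0$, and from Vitali's theorem.

\begin{lemma}\label{Lions}
Let $u_n\in\HH$, $u_n\rw u$ and $b_n\to b\ge0$, with $b(1-\|\nabla u\|_2^2)<\ob$. Then $\int he^{b_nu_n^2}\to\int he^{bu^2}<+\infty$.
\end{lemma}

The next lemma collects the properties of $B_p^\lambda$.

\begin{lemma}\label{LB}
\begin{enumerate}
\item[(i)] $B_p^\lambda$ and $M_h(\lambda)$ are nondecreasing and left-continuous in $\lambda$. For $\lambda<\Lambda$, $B_p^\lambda$ is finite, attained, and continuous in $p$, and the supremum in \eqref{defM} is attained.
\item[(ii)] If $w$ maximizes $I_p^\lambda$, then $w\in C^{0,\theta}(\Sigma)$, $w(p)=B_p^\lambda$, and $(1-\lambda/\Lambda)\|G_p+w\|_q\le\|G_p\|_q$.
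\item[(iii)] $(\Lambda-\lambda)B_p^\lambda\to\Phi(p)$ as $\lambda\nearrow\Lambda$, uniformly in $p$. In particular $B_p^\Lambda=+\infty$ if $\Phi(p)>0$.
\item[(iv)] Let $q=2$, and assume $\lambda<\Lambda$ or $\Phi(p)=0$. Then $I_p^\lambda$ has a maximizer $w$ with
$$
B_p^\lambda=\sum_k\frac{\lambda\ph_k(p)^2}{\nu_k(\nu_k-\lambda)}<+\infty,\qquad G_p+w=\sum_k\frac{\ph_k(p)}{\nu_k-\lambda}\ph_k,
$$
where the terms with $\ph_k(p)=0$ are omitted.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both quantities are suprema of continuous nondecreasing functions of $\lambda$. For $\lambda<\Lambda$ the functional $-I_p^\lambda$ is weakly lower semicontinuous and coercive, uniformly in $p$, and $p\mapsto G_p$ is continuous in $L^q$. This gives the claims on $B_p^\lambda$. The set $P$ is finite unless $\oa=0$. In that case $h$ extends continuously to $\Sigma$, equals $K$ on $P$ and vanishes outside $P$. So \eqref{defM} is a maximum.

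(ii) With $G=G_p+w$ we have $-\Delta_gw=\lambda J(G)-\text{const}$. Thus $w\in W^{2,q'}$, $\|\nabla w\|_2^2=\lambda\int J(G)w$, and $w(p)=\lambda\int J(G)G_p=\lambda\|G\|_q^2-\|\nabla w\|_2^2$. Moreover $\Lambda\|w\|_q^2\le\lambda\|G\|_q\|w\|_q$, which gives the last claim.

(iii) For $\ph\in\MM$ and $t\in\R$, \eqref{conv} with $u=t\ph$ yields
\begin{equation}\label{tphi}
I_p^\lambda(t\ph)\ge2t\frac\lambda\Lambda\ph(p)-(\Lambda-\lambda)t^2 .
\end{equation}
Hence $(\Lambda-\lambda)B_p^\lambda\ge(\lambda/\Lambda)^2\Phi(p)$. For the upper bound let $\lambda_n\nearrow\Lambda$ and $x_n\to p$, let $w_n$ maximize $I_{x_n}^{\lambda_n}$, and put $t_n:=\|w_n\|_q$. If $t_n$ is bounded, so is $B_{x_n}^{\lambda_n}$. If $t_n\to\infty$, then $\|\nabla w_n\|_2^2\le\Lambda(t_n+C)^2$, so a subsequence of $w_n/t_n$ converges in $L^q$ to some $\ph\in\MM$. Since $\|\cdot\|_q^2$ is $C^1$ on $L^q$ with differential $2J$,
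$$
B_{x_n}^{\lambda_n}\le2t_n(\ph(p)+o(1))-(\Lambda-\lambda_n)t_n^2\le\frac{\Phi(p)+o(1)}{\Lambda-\lambda_n}.
$$

(iv) We have $G_p=\sum_k\nu_k^{-1}\ph_k(p)\ph_k\in L^2$, and we maximize in each Fourier coefficient separately.
\end{proof}

Theorem \ref{T1}(iii) follows from parts (iii) and (iv). Indeed, if $\oa=0$ then $P$ is dense, so $\Phi$ cannot vanish on it.

We now come to the splitting.

\begin{lemma}\label{split}
Let $\lambda\in(0,\Lambda]$ and $U\in X$. Let $w\in X$ solve $-\Delta_gw=\lambda J(U)-\mathrm{const}$, and put $v:=U-w$ and $\kappa:=\lambda\|U\|_q^2-\|\nabla w\|_2^2$. Then $\kappa\ge0$,
$$\|\nabla v\|_2^2=Q_\lambda(U)-\kappa,\qquad \|w\|_{C^{0,\theta}}+\|\Delta_gw\|_1\le C\|U\|_q,$$
and, whenever $B_p^\lambda<+\infty$,
\begin{equation}\label{wp}
2t\,w(p)\le\kappa+t^2B_p^\lambda\quad\forall\,t\in\R,\qquad\text{so that}\qquad w(p)^2\le\kappa B_p^\lambda .
\end{equation}
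\end{lemma}
\begin{proof}
From $\|\nabla w\|_2^2=\lambda\int J(U)w\le\lambda\Lambda^{-1/2}\|U\|_q\|\nabla w\|_2$ we get $\kappa\ge0$. The formula for $\|\nabla v\|_2^2$ follows from $\int\nabla w\cdot\nabla U=\lambda\|U\|_q^2$, and the bound on $w$ from elliptic estimates. For $t\ne0$, using \eqref{conv},
$$
t^2B_p^\lambda\ge\lambda\|tG_p+w\|_q^2-\|\nabla w\|_2^2\ge2\lambda\int_\Sigma J(U)(tG_p+w)-\lambda\|U\|_q^2-\|\nabla w\|_2^2=2tw(p)-\kappa .\qedhere
$$
\end{proof}

\begin{prop}\label{finite}
Let $\lambda\in(0,\Lambda]$ with $M_h(\lambda)<+\infty$. Then $\int he^{\ob U^2}$ is bounded on every bounded subset of $\{U\in X:Q_\lambda(U)\le1\}$.
\end{prop}
\begin{proof}
Write $U=v+w$ as in Lemma \ref{split}. Then $0\le\kappa\le1$ and $v=\sqrt{1-\kappa}\,\hat v$ with $\hat v\in\HH$.

If $\lambda<\Lambda$, let $B:=\max_\Sigma B_p^\lambda$. By \eqref{wp}, $|U|\le\sqrt{1-\kappa}\,|\hat v|+\sqrt{\kappa B}$. Thus $U^2\le\hat v^2+B$, and \eqref{Troy} concludes.

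If $\lambda=\Lambda$, then $\oa<0$. Let $B:=\max_PB_p^\Lambda$ and $d_P:=d(\cdot,P)$. By \eqref{wp} and the H\"older bound, $|w|\le\sqrt{\kappa B}+Cd_P^\theta$. Hence
$$
|U|\le(\hat v^2+B)^{1/2}+Cd_P^\theta .
$$
Where $|\hat v|d_P^\theta\le1$ this gives $U^2\le\hat v^2+C$. Elsewhere $h=h_0d_P^{2\oa}\le h_0|\hat v|^{-2\oa/\theta}$, so $he^{\ob U^2}\le Ch_0e^{\beta_0\hat v^2}$ because $\beta_0>\ob$. The claim follows from \eqref{Troy} and \eqref{h0}.
\end{proof}

Given $\lambda\ge0$, set $L:=\max\{1,\lambda/\Lambda\}$ and $\lambda':=\lambda/L=\min\{\lambda,\Lambda\}$. An elementary computation shows that
\begin{equation}\label{parab}
\max_{x\in\R}\,(1+Lx)(1-x)=\frac{(1+L)^2}{4L}=\frac{\ob}{\beta_c(\lambda)},\qquad\text{attained at }x_*:=\frac{L-1}{2L}.
\end{equation}

\begin{cor}\label{upper}
If $\beta<\beta_c(\lambda)$, then $S_h(\beta,\lambda)$ is finite and attained. If $M_h(\lambda')<+\infty$, then $S_h(\beta_c(\lambda),\lambda)<+\infty$.
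\end{cor}
\begin{proof}
For $u\in\HH$ let $x:=\lambda'\|u\|_q^2\le\|\nabla u\|_2^2$, so that $1+\lambda\|u\|_q^2=1+Lx$. If $\beta<\beta_c(\lambda)$, then \eqref{parab} gives $\beta(1+\lambda\|u\|_q^2)(1-\|\nabla u\|_2^2)<\ob$. By Lemma \ref{Lions}, $E_h^{\beta,\lambda}$ is finite and weakly sequentially continuous on $\HH$, which proves the first claim.

If $\beta=\beta_c(\lambda)$, let $U:=(\beta(1+Lx)/\ob)^{1/2}u$. Then $U$ is bounded in $X$, $E_h^{\beta,\lambda}(u)=\int he^{\ob U^2}$, and $Q_{\lambda'}(U)\le1$ by \eqref{parab}. We apply Proposition \ref{finite}, or \eqref{Troy} if $\lambda=0$.
\end{proof}

\section{Concentrating Maximizers}\label{s4}

For Theorem \ref{T4} we need some uniformity in the weight. Fix disjoint small balls centered at $p_1,\dots,p_m$. Let $\WW$ be the set of weights $\chi h$, where $\chi\in C^1(\Sigma)$, $0<\chi\le1$, and $\chi$ is constant on each ball. All these weights have the same $\oa$ and $P$. We write
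$$F_h^{\beta,\lambda}(u):=E_h^{\beta,\lambda}(u)-|\Sigma|_h=\int_\Sigma h\big(e^{\beta u^2(1+\lambda\|u\|_q^2)}-1\big).$$

\begin{prop}\label{key}
Let $h_n\in\WW$, $\beta_n\in(0,\ob]$ and $\lambda_n\in(0,\Lambda]$, with $\inf_n\lambda_n>0$ and $M_n:=M_{h_n}(\lambda_n)<+\infty$. Let $u_n$ maximize $F_{h_n}^{\beta_n,\lambda_n}$ on $\HH$, and call $F_n$ the maximum. Assume that $u_n\rw0$ and $\inf_nF_n>0$. Then $s_n:=\lambda_n\|u_n\|_q^2$ is positive and tends to $0$, and there are $c,C>0$ such that, along a subsequence,
\begin{equation}\label{keyest}
F_n\le(1+Cs_n)\,M_n^{1-cs_n}+Cs_n .
\end{equation}
\end{prop}

The rest of the section is mostly devoted to the proof. We pass to subsequences freely, and we drop the index from $u_n,s_n,\lambda_n$. Constants do not depend on $n$. We put $\eps:=\|u\|_q\to0$, so that $s$ is comparable to $\eps^2$, and $b:=\beta_n(1+s)$. By maximality $\|\nabla u\|_2=1$, and the Lagrange multiplier rule gives
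\begin{equation}\label{EL}
-\Delta_gu=f+\frac{\lambda}{1+2s}J(u)-\text{const},\qquad f:=\gamma h_nue^{bu^2},\qquad \gamma:=\frac{1+s}{1+2s}\,\frac1\Theta,
\end{equation}
where $\Theta:=\int h_nu^2e^{bu^2}$. For each $k>0$ we have $F_n\le\Theta/k^2+C_k\int hu^2=\Theta/k^2+o(1)$. Hence $\Theta\to\infty$ and $\gamma\to0$.

We call a sequence of sets $O_n\subset\Sigma$ \emph{subcritical} if $\int_{O_n}he^{\sigma bu^2}\le C$ for some $\sigma>1$. By H\"older's inequality there is then $r<\infty$ such that
\begin{equation}\label{sub}
\int_{O_n}h|u|e^{bu^2}\le C\|u\|_r,\qquad\int_{O_n}h(e^{bu^2}-1)\le C\|u\|_r^2 .
\end{equation}

\begin{lemma}\label{point}
After possibly replacing $u$ by $-u$, there is $x_0\in\Sigma$ such that $(\Sigma\bs O)\cup\{u\le0\}$ is subcritical for every fixed neighborhood $O$ of $x_0$. If $\oa<0$, then $x_0\in P$.
\end{lemma}
\begin{proof}
Let $\nu^\pm$ be the weak limits of the measures $|\nabla u^\pm|^2dv_g$. Their masses add up to $1$. Suppose $\nu^\pm(\{x\})<1$. Since $u\to0$ in $L^2$, there is a cut-off $\eta$, equal to $1$ near $x$, with $\limsup\|\nabla(\eta u^\pm)\|_2<1$. The mean of $\eta u^\pm$ tends to $0$, so \eqref{Troy} shows that the intersection of $\{\pm u\ge0\}$ with a neighborhood of $x$ is subcritical. If $\oa<0$ and $x\notin P$, a neighborhood of $x$ is subcritical by \eqref{h0}.

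By \eqref{sub} and $\inf F_n>0$, the whole of $\Sigma$ is not subcritical. By compactness, one of $\nu^\pm$ must be a unit mass $\delta_{x_0}$, with $x_0\in P$ if $\oa<0$, and the other is zero. The claim follows.
\end{proof}

\begin{lemma}\label{L1}
We have $\|\Delta_gu\|_1\le C\eps$, and $\|u\|_r\le C_r\eps$ for every $r<\infty$.
\end{lemma}
\begin{proof}
Fix a small ball $O$ around $x_0$, and $\psi\in C^\infty(\Sigma)$ with $\psi=1$ on $O$ and $\int\psi=0$. Testing \eqref{EL} with $\psi$ gives $\int f\psi=O(\eps)$. On $O\cap\{u>0\}$ we have $f\psi=|f|$. On the complement of this set, the integral of $|f|$ is at most $C\gamma\|u\|_r$ for some $r$, by Lemma \ref{point} and \eqref{sub}. Hence
$$\|\Delta_gu\|_1\le C(\|f\|_1+\eps)\le C\eps+C\gamma\|u\|_r.$$
Green's representation gives $\|u\|_r\le C_r\|\Delta_gu\|_1$ for all $r<\infty$. Since $\gamma\to0$, the last term can be absorbed.
\end{proof}

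Set $\delta:=\eps^k$ with $k:=\max\{6/\theta,1/a\}$, and let $K_n$ be the function $K$ associated with $h_n$. We show that only a ball of radius comparable to $\delta$ matters.

\begin{lemma}\label{loc}
There are $y=y_n\in P$ and a set $\Omega=\Omega_n$, contained in $\{|z|\le9\delta\}$ in the chart centered at $y$, such that
$$
h_n\,dv_g\le(1+C\delta)K_n(y)|z|^{2\oa}dz\quad\text{on }\Omega,\qquad\int_{\Sigma\bs\Omega}h_n(e^{bu^2}-1)\le C\eps^2 .
$$
\end{lemma}
\begin{proof}
Let $\Sigma_1:=\{|u|>1\}$ and $Z:=(|u|-1)^+$. The set $\Sigma\bs\Sigma_1$ contributes at most $C\int hu^2\le C\eps^2$. By Lemma \ref{L1}, $|\Sigma_1|+\|Z\|_2^2\le2\|u\|_r^r\le C_r\eps^r$ for all $r\ge2$. We write $O(\eps^\infty)$ for quantities that are $O(\eps^r)$ for every $r$.

\emph{Case $\oa<0$.} Take $y=x_0$ and $\Omega=B_\delta(x_0)$. The first claim follows from the definition of $\WW$. Let $O$ be a small fixed ball around $x_0$. The set $\Sigma\bs O$ contributes $O(\eps^2)$ by \eqref{sub}. On $O\bs\Omega$ we have $h\le\delta^{2\oa}h_0$. By \eqref{h0} and H\"older's inequality, for some $\sigma>1$,
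$$
\int_{\Sigma_1\cap O\bs\Omega}he^{bu^2}\le C\delta^{2\oa}\Big(\int_{\Sigma_1}h_0\Big)^{1-1/\sigma}=O(\eps^\infty).
$$

\emph{Case $\oa=0$.} Now $h_n$ is continuous and uniformly bounded. Let $x_n$ maximize $x\mapsto\int_{B_{2\delta}(x)}|\nabla u|^2$. Put $\Omega:=B_{4\delta}(x_n)$, and let $y$ be a maximum point of $h_n$ on $\overline\Omega$. Then $h_n(y)>0$, so $y\in P$ and $K_n(y)=h_n(y)$. This gives the first claim.

Cover $\Sigma\bs\Omega$ by at most $C\delta^{-2}$ balls $B_\delta(x)$ with $x\notin\Omega$. Each $B_{2\delta}(x)$ is disjoint from $B_{2\delta}(x_n)$, so it carries Dirichlet energy at most $\frac12$. Let $\eta$ be a cut-off supported in $B_{2\delta}(x)$ and equal to $1$ on $B_\delta(x)$, with $0\le\eta\le1$ and $|\nabla\eta|\le C/\delta$. Then, uniformly in $x$,
$$\|\nabla(\eta Z)\|_2\le2^{-1/2}+O(\eps^\infty),\qquad\|\eta Z\|_2=O(\eps^\infty).$$
On $B_\delta(x)$ we have $|u|\le1+\eta Z$, so Fontana's inequality gives $\int_{B_\delta(x)}e^{\frac32bu^2}\le C$. Using H\"older's inequality and summing over the balls,
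$$\int_{\Sigma_1\bs\Omega}h_ne^{bu^2}\le C\delta^{-2}|\Sigma_1|^{1/3}=O(\eps^\infty).\qedhere$$
\end{proof}

Let $U:=\sqrt{1+s}\,u$. Then $bu^2\le\ob U^2$ and
\begin{equation}\label{defect}
Q_\lambda(U)=1-s^2 .
\end{equation}
The defect $s^2$ is the source of the gain in \eqref{keyest}. We identify $D_\rho$ with a neighborhood of $y$ and put
$$R_0:=A_y^0-\frac1{2\pi}\log\rho,\qquad R:=R_0+B_y^\lambda\in[1,+\infty).$$

\begin{lemma}\label{dec}
There are $t\in\R$ and $v_0\in H^1_0(D_\rho)$ such that $W:=U-v_0$ is bounded in $C^{0,\theta}(D_{\rho/2})$ and
$$
W(y)=tR,\qquad|t|R\le C\eps,\qquad\|\nabla v_0\|_2^2\le1-s^2-t^2R,\qquad\|\Delta v_0\|_{L^1(D_\rho)}\le C\eps .
$$
\end{lemma}
\begin{proof}
Write $U=v+w$ as in Lemma \ref{split}. Then $\|\nabla v\|_2^2=1-s^2-\kappa$ by \eqref{defect}, and $\|\Delta_gv\|_1+\|w\|_{C^{0,\theta}}\le C\eps$.

Let $\Gamma:=\frac1{2\pi}\log\frac\rho{|z|}$ on $D_\rho$ and $\Gamma:=0$ elsewhere, and let $\overline\Gamma>0$ be its mean over $\Sigma$. The function $H:=G_y-\Gamma$ is Lipschitz, uniformly in $y$. It has mean $-\overline\Gamma$, and $H(y)=R_0$. It solves $-\Delta_gH=\varsigma-1/|\Sigma|$, where $\varsigma$ is the uniform probability measure on $\partial D_\rho$. Green's formula in $D_\rho$ gives $H(y)=\int H\,d\varsigma-\overline\Gamma$. Therefore
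$$
\int H\,d\varsigma=R_0+\overline\Gamma,\qquad\|\nabla H\|_2^2=R_0+2\overline\Gamma,\qquad \ell:=\int v\,d\varsigma=\int_\Sigma\nabla v\cdot\nabla H=-\int_\Sigma H\Delta_gv=O(\eps).
$$
Define
$$
t:=\frac{w(y)+\ell}{R+\overline\Gamma},
$$
so that $|t|R\le C\eps$. In $D_\rho$ write $v-tH=v_0+v_1$, with $v_0\in H^1_0(D_\rho)$ and $v_1$ harmonic. The $L^1$ norm of the Laplacian is conformally invariant, so $\|\Delta v_0\|_{L^1(D_\rho)}\le C\eps$. Since $v_1$ is harmonic and bounded in $H^1(D_\rho)$, the function $W=w+tH+v_1$ is bounded in $C^{0,\theta}(D_{\rho/2})$. By the mean value property $v_1(y)=\ell-t(R_0+\overline\Gamma)$, and so
$$W(y)=w(y)+\ell-t\overline\Gamma=tR.$$
Finally, by orthogonality and \eqref{wp},
\begin{align*}
\|\nabla v_0\|_2^2\le\|\nabla(v-tH)\|_2^2&=1-s^2-\kappa-2t\ell+t^2(R_0+2\overline\Gamma)\\
&\le1-s^2-2t(w(y)+\ell)+t^2(R+2\overline\Gamma)=1-s^2-t^2R.\qedhere
\end{align*}
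\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\tau:=1-s^2-t^2R$ and $\hat v:=v_0/\sqrt\tau$. Since $R\ge1$, we have $t^2R\le Cs$, and so $\tau\to1$. By the Cauchy-Schwarz inequality,
$$
U^2=(v_0+W)^2\le\hat v^2+\frac{W^2}{1-\tau}\qquad\text{in }D_\rho .
$$
On $\Omega$ we have $W^2\le t^2R^2+C\delta^\theta$, and $\delta^\theta\le Cs^3$. Hence, on $\Omega$,
$$
\frac{W^2}{1-\tau}\le R\Big(1-\frac{s^2}{t^2R+s^2}\Big)+Cs\le R(1-cs)+Cs .
$$
Proposition \ref{qCC} and $\delta^{2a}\le Cs$ give
$$
\int_{|z|\le9\delta}|z|^{2\oa}e^{\ob\hat v^2}dz\le\frac{\pi\rho^{2a}}a(e+Cs)+\frac\pi a(9\delta)^{2a}\le\frac{\pi e}a\rho^{2a}(1+Cs).
$$
Put $k_n:=\frac{\pi e}aK_n(y)\rho^{2a}\le C$. Since $\ob/2\pi=2a$, we have
$$k_ne^{\ob R}=\frac{\pi e}aK_n(y)e^{\ob(A_y^0+B_y^\lambda)}\le M_n.$$
Together with Lemma \ref{loc}, these estimates yield
$$
F_n\le(1+Cs)k_ne^{\ob R(1-cs)}+Cs\le(1+Cs)k_n^{cs}M_n^{1-cs}+Cs .
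$$
As $k_n^{cs}\le1+Cs$, this is \eqref{keyest}.
\end{proof}

As a first consequence, the compactness criterion of \cite{IM} holds up to and including $\lambda=\Lambda$.

\begin{cor}\label{compact}
If $\lambda\in(0,\Lambda]$ and $S_h(\ob,\lambda)>|\Sigma|_h+M_h(\lambda)$, then $S_h(\ob,\lambda)$ is attained.
\end{cor}
\begin{proof}
Let $\beta_n\nearrow\ob$, and let $u_n\rw u$ be maximizers of $E_h^{\beta_n,\lambda}$, given by Corollary \ref{upper}. By monotone convergence $E_h^{\beta_n,\lambda}(u_n)\to S_h(\ob,\lambda)$. If $u=0$, then \eqref{keyest} contradicts the assumption. So $u\ne0$, and
\begin{equation}\label{nonzero}
(1+\lambda\|u\|_q^2)(1-\|\nabla u\|_2^2)\le1-\|\nabla u\|_2^4<1 .
\end{equation}
By Lemma \ref{Lions}, $u$ is an extremal.
\end{proof}

\section{Test Functions and Existence of Extremals}\label{s5}

We obtain lower bounds from Jensen's inequality with respect to a bubble measure. (The underlying Gibbs principle is also used, for the one-dimensional problem, in \cite{LS}.) Fix $p\in P$ and the chart centered at $p$. For large $T$ let
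$$\zeta:=e^T|z|^{2a},\qquad\Omega_T:=\{\zeta\le e^{T/2}\}.$$
Let $\mu_T$ be the probability measure on $\Omega_T$ proportional to $|z|^{2\oa}(1+\zeta)^{-2}dz$, and let $\av{\cdot}$ denote the average with respect to it. The symbol $\omega_T$ stands for any quantity which is $O(e^{-cT})$ for some $c>0$. We define
$$
Y_T:=\int G_x\,d\mu_T(x)\in X,\qquad n_T:=\|\nabla Y_T\|_2^2 .
$$
Then $\av V=\int\nabla V\cdot\nabla Y_T$ for all $V\in X$, and $\|Y_T-G_p\|_r=\omega_T$ for each $r<\infty$.

\begin{lemma}\label{bubble}
We have $n_T=(T-1)/\ob+A_p^0+\omega_T$ and $\av{Y_T^2}-\av{Y_T}^2=\ob^{-2}+\omega_T$. For every $\Psi\in L^1(\mu_T)$,
\begin{equation}\label{Jensen}
\int_{\Omega_T}he^\Psi\ge\frac{\pi e}aK(p)\exp\big(\av\Psi+\ob(A_p^0-n_T)+\omega_T\big),
\end{equation}
with $\omega_T$ independent of $\Psi$.
\end{lemma}
\begin{proof}
Since $|z|^{2\oa}dz$ is pushed forward to $\frac\pi ae^{-T}d\zeta$, the law of $\zeta$ under $\mu_T$ is $(1+e^{-T/2})(1+\zeta)^{-2}d\zeta$ on $[0,e^{T/2}]$. Hence $\av{\log(1+\zeta)}=1+\omega_T$ and $\av{\log^2(1+\zeta)}=2+\omega_T$.

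The function $G_x(x')+\frac1{2\pi}\log|z(x)-z(x')|$ is Lipschitz near $(p,p)$, where it equals $A_p^0$. The logarithmic potential of the radial measure $\mu_T$ equals $T/2\ob$ on $\partial\Omega_T$. Inside $\Omega_T$, its derivative with respect to $\zeta$ is $-(1+e^{-T/2})/(\ob(1+\zeta))$. Therefore
$$
Y_T=\ob^{-1}\big(T-\log(1+\zeta)\big)+A_p^0+\omega_T\qquad\text{uniformly on }\Omega_T .
$$
As $n_T=\av{Y_T}$, the first two claims follow. Finally,
$$h\,dv_g=(1+\omega_T)\frac\pi aK(p)e^{-T}(1+\zeta)^2d\mu_T\qquad\text{on }\Omega_T,$$
and Jensen's inequality gives \eqref{Jensen}.
\end{proof}

Let $L$ and $\lambda'$ be as in \eqref{parab}. Given $w\in X$, set
$$
V:=Y_T+w,\qquad u:=\frac V{\|\nabla V\|_2}\in\HH,\qquad x:=\lambda'\|u\|_q^2 .
$$
If $x<1$, the exponent in $E_h^{\beta,\lambda}(u)$ is
\begin{equation}\label{Psi}
\Psi=\beta(1+Lx)(1-x)\frac{V^2}{Q_{\lambda'}(V)} .
\end{equation}
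From $2\av V-\|\nabla V\|_2^2=n_T-\|\nabla w\|_2^2$ we obtain, uniformly in $w$,
\begin{equation}\label{lower}
\frac{\av{V^2}}{Q_{\lambda'}(V)}\ge\frac{\av V^2}{Q_{\lambda'}(V)}\ge2\av V-Q_{\lambda'}(V)=n_T+I_p^{\lambda'}(w)+(1+\|w\|_q)\,\omega_T .
\end{equation}

\begin{prop}\label{low}
For $\lambda\le\Lambda$ we have $S_h(\ob,\lambda)\ge|\Sigma|_h+M_h(\lambda)$. Moreover $S_h(\beta,\lambda)=+\infty$ if $\beta>\beta_c(\lambda)$, and also if $\lambda\ge\Lambda$, $\beta=\beta_c(\lambda)$ and $M_h(\Lambda)=+\infty$.
\end{prop}
\begin{proof}
Suppose first that $\lambda\le\Lambda$, so $L=1$. Fix $w$ and let $T\to\infty$. Then $x=O(1/T)$, and \eqref{Psi}, \eqref{lower} give $\av\Psi\ge\beta(n_T+I_p^\lambda(w))+o(1)$. If $\beta>\ob$, the right-hand side of \eqref{Jensen} diverges. If $\beta=\ob$, we add the contribution of $\Sigma\bs\Omega_T$, which is at least $|\Sigma|_h-o(1)$, and get
$$
S_h(\ob,\lambda)\ge|\Sigma|_h+\frac{\pi e}aK(p)e^{\ob(A_p^0+I_p^\lambda(w))}.
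$$
We take the supremum over $w$ and $p$.

Now let $\lambda>\Lambda$ and $\beta\ge\beta_c(\lambda)$, so that $0<x_*<\frac12$. Consider a sequence $w_j\in X$ with $\|w_j\|_q\to\infty$ and $I_p^\Lambda(w_j)\ge0$. Then $\|\nabla w_j\|_2=\sqrt\Lambda\|w_j\|_q+O(1)$. With $w=w_j$, the number $x$ depends continuously on $T$ and tends to $0$ as $T\to\infty$. At $T=\|w_j\|_q$ it equals $1+o(1)$ as $j\to\infty$, because $\|\nabla Y_T\|_2=O(\sqrt T)$. So for large $j$ there is $T_j\ge\|w_j\|_q$ at which $x=x_*$. For this choice the error in \eqref{lower} tends to $0$. By \eqref{parab}, \eqref{Jensen} and \eqref{Psi},
$$
\log S_h(\beta,\lambda)\ge\ob\Big(\frac\beta{\beta_c(\lambda)}-1\Big)n_{T_j}+\ob I_p^\Lambda(w_j)-C .
$$
If $\beta>\beta_c(\lambda)$ we take $w_j=j\ph$, with $\ph\in\MM$ and $\ph(p)\ge0$. This is allowed by \eqref{tphi}, and the first term diverges.

If $M_h(\Lambda)=+\infty$, then $B_p^\Lambda=+\infty$ for some $p\in P$. Indeed, either $P$ is finite, or it is dense and Lemma \ref{LB}(iii) applies. We take $w_j$ with $I_p^\Lambda(w_j)\to+\infty$. This forces $\|w_j\|_q\to\infty$, and the second term diverges.
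\end{proof}

Corollary \ref{upper} and Proposition \ref{low} complete the proof of Theorem \ref{T1}.

\begin{proof}[Proof of Theorem \ref{T3}]
We use the test function above with $\beta=\ob$ and the given $p$ and $w$. Put $N:=n_T+B_p^\lambda$ and $\kappa_0:=\lambda\|G\|_q^2$. By Lemma \ref{LB}(ii), $w=B_p^\lambda+\omega_T$ on $\Omega_T$. Lemma \ref{bubble} and the equality in \eqref{lower} then give
$$
\av V=N+\omega_T,\quad\av{V^2}=N^2+\ob^{-2}+\omega_T,\quad Q_\lambda(V)=N+\omega_T,\quad x=\frac{\kappa_0}{N+\kappa_0}+\omega_T .
$$
Thus $\av\Psi=\ob N+(\ob^{-1}-\ob\kappa_0^2)/N+O(N^{-2})$, and by \eqref{Jensen}
$$
\int_{\Omega_T}he^\Psi\ge M_h(\lambda)\Big(1+\frac{1-\ob^2\kappa_0^2}{\ob N}+O(N^{-2})\Big).
$$
Outside $\Omega_T$ we use $e^\Psi\ge1+\Psi$. Since $\int_{\Omega_T}h=\omega_T$ and $V\to G$ in every $L^r$,
$$
\int_{\Sigma\bs\Omega_T}he^\Psi\ge|\Sigma|_h+\frac\ob N\int_\Sigma hG^2+o(N^{-1}).
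$$
Under \eqref{crit}, the sum of the two bounds exceeds $|\Sigma|_h+M_h(\lambda)$ for large $T$, and Corollary \ref{compact} applies.

In cases (i) and (ii), parts (ii) and (iv) of Lemma \ref{LB} respectively give $\ob\lambda\|G\|_q^2\le1$, which implies \eqref{crit}. The value $\lambda=0$ is covered by \cite[Theorem 1.2]{IM}.
\end{proof}

\section{Non-existence of Extremals}\label{s6}

\begin{proof}[Proof of Theorem \ref{T2}]
We prove that a single $M_*$ works for all weights in $\WW$. Suppose that $h_n\in\WW$ and $\lambda_n\le\Lambda$ are such that $M_n:=M_{h_n}(\lambda_n)$ is finite and tends to $+\infty$, and that $S_{h_n}(\ob,\lambda_n)$ is attained at $u_n$. Since $M_n\le M_h(\lambda_n)$, we have $\lambda_n\to\Lambda$. By Proposition \ref{low},
$$F_n:=F_{h_n}^{\ob,\lambda_n}(u_n)\ge M_n\to+\infty.$$
As $h_n\le h$, \eqref{nonzero} and Lemma \ref{Lions} exclude nonzero weak limits of $u_n$. So Proposition \ref{key} applies. For large $n$ we have $M_n^{cs_n}\ge1+cs_n\log M_n\ge1+3Cs_n$, and therefore
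$$
F_n\le M_n-\frac{2Cs_n}{1+3Cs_n}M_n+Cs_n<M_n .
$$
This is a contradiction.

Hence there is $M_*>M_h(0)$ such that no extremal exists when $M_*\le M_{\tilde h}(\lambda)<+\infty$ and $\tilde h\in\WW$. Corollary \ref{compact} and Proposition \ref{low} then give \eqref{exact}.

If $S_h(\ob,\Lambda)=+\infty$, then $M_h(\lambda)\nearrow M_h(\Lambda)=+\infty$ by Theorem \ref{T1} and Lemma \ref{LB}(i). So \eqref{exact} holds near $\Lambda$, and \eqref{rate} follows from Lemma \ref{LB}(iii). Otherwise both sides of \eqref{rate} vanish, by Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $\Phi$ is continuous and not constant, there are points with $0<\Phi(p_1)<\dots<\Phi(p_{2N})$. Fix a weight with singularities of order $\alpha_0$ exactly at these points. Let $\WW$ be its class, and let $M_*$ be the constant from the previous proof. Put
$$m_j(\lambda):=\frac{\pi e}aK(p_j)e^{\ob(A_{p_j}^0+B_{p_j}^\lambda)}.$$
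By Lemma \ref{LB}(iii), as $\lambda\nearrow\Lambda$ we have $m_j\to+\infty$, and $m_j/m_i\to+\infty$ for $i<j$.

We choose $c_j\in(0,1]$ and $0<\lambda_1<\dots<\lambda_{2N}<\Lambda$ so that
\begin{equation}\label{dom}
c_jm_j(\lambda_j)>M_*,\qquad c_jm_j(\lambda_j)>c_im_i(\lambda_j)\quad\forall\,i\ne j .
\end{equation}
This is done by induction on $j$. First take $c_j$ so small that $c_jm_j(\lambda_i)<c_im_i(\lambda_i)$ for all $i<j$. Then take $\lambda_j$ close enough to $\Lambda$.

Let $\tilde h\in\WW$ be a weight whose factor $\chi$ equals $c_j$ near $p_j$. Then $M_{\tilde h}(\lambda_j)=c_jm_j(\lambda_j)>M_*$. By the previous proof,
\begin{equation}\label{tilde}
F_{\tilde h}^{\ob,\lambda_j}(u)<\sup_\HH F_{\tilde h}^{\ob,\lambda_j}=c_jm_j(\lambda_j)\qquad\forall\,u\in\HH .
\end{equation}

We now weaken the singularities of even index. Let $\psi:\Sigma\to[0,1]$ be smooth, equal to $d(\cdot,p_j)^2$ near $p_j$ for even $j$, equal to $1$ near $p_j$ for odd $j$, and positive elsewhere. For $\eta>0$ put $h_\eta:=\psi^\eta\tilde h$. This is a weight with $\oa=\alpha_0$ and $P=\{p_j:j\text{ odd}\}$, and
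$$M_{h_\eta}(\lambda)=\max_{i\text{ odd}}c_im_i(\lambda)$$
does not depend on $\eta$.

Let $j$ be odd. By $h_\eta\le\tilde h$, \eqref{dom} and \eqref{tilde}, we have $F_{h_\eta}^{\ob,\lambda_j}(u)<M_{h_\eta}(\lambda_j)$ for every $u\in\HH$. By Proposition \ref{low} the supremum is at least $M_{h_\eta}(\lambda_j)$. So it is not attained.

Let $j$ be even. As $\eta\searrow0$, $h_\eta$ increases to $\tilde h$ almost everywhere. Hence
$$\sup_\HH F_{h_\eta}^{\ob,\lambda_j}\to c_jm_j(\lambda_j)>\max_{i\text{ odd}}c_im_i(\lambda_j).$$
For small $\eta$, Corollary \ref{compact} provides an extremal for every even $j$. The weight $h=h_\eta$ has the required properties.
\end{proof}

\end{document}
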